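# A proof of Meunier's conjecture on stable Kneser graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $s$-stable Kneser graph has chromatic number $n-s(k-1)$ for all $s\ge2$ and $n\ge sk$, as conjectured by Meunier in 2011. The proof bounds the cohomological index of a configuration space beyond what its acyclicity gives. We also prove the Ziegler–Alon–Drewnowski–Łuczak conjecture on stable Kneser hypergraphs up to one colour, and the Alishahi–Meunier conjecture on fair splittings of paths.

## 1. Introduction

A subset of $\mathbb Z_n$ is *$s$-stable* if any two of its elements are at cyclic distance at least $s$. The hypergraph $KG^r(n,k)_s$ has the $s$-stable $k$-sets as vertices. Its edges are the families of $r$ pairwise disjoint vertices. Our main result was conjectured by Meunier [M].

**Theorem 1.** For all $s\ge2$, $k\ge1$ and $n\ge sk$,
$$\chi\big(KG^2(n,k)_s\big)=n-s(k-1).$$

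This was previously known in the following cases:

- $s=2$ (Schrijver [S]), and all even $s$ (P.-A. Chen [C]);
- $n=sk+1$ (Meunier [M]);
- $s\ge4$ and $n\ge 2s(k-1)+2$ (Jonsson [J], as quoted in [CPZ]);
- $k=2$ (Daneshpajouh, Meunier and Mizrahi [DMM]);
- $s=3$ with $k=3$ or $n\ge k^3+3k^2$ (W.-C. Chen, Parker and Zerbib [CPZ], July 2026).

For $s=3$, Daneshpajouh and Osztényi [DO] determined the value up to one colour. As they note, Lovász's connectivity bound is not sharp here.

We obtain two further results. Put $N=\lceil (n-r(k-1))/(r-1)\rceil$. For $n\ge rk$ this is the chromatic number of the full Kneser hypergraph [AFL]. Ziegler [Z] and Alon, Drewnowski and Łuczak [ADŁ] conjectured that $\chi(KG^r(n,k)_r)=N$. This is known when $r$ is a power of two [ADŁ]. Frick [F] proved the weaker version with $s$-stability for prime powers $r>6s-6$.

**Theorem 2.** Let $r\ge2$ and $n\ge rk$.

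(a) $N-1\le\chi(KG^r(n,k)_r)\le N$.

(b) If $r=3$ and $n-3k$ is not a positive multiple of $6$, then $\chi(KG^3(n,k)_3)=N$.

We do not settle the remaining cases of the hypergraph conjecture.

Call a set of vertices of a path *$r$-separated* if its elements are pairwise at distance at least $r$. The next statement was conjectured by Alishahi and Meunier [AM], who proved it for powers of two. Versions with weaker separation appear in [BCFPS].

**Theorem 3.** Let the vertices of a path be partitioned into sets $V_1,\dots,V_m$ of size at least $r-1$. Then there are pairwise disjoint $r$-separated sets $S_1,\dots,S_r$ that cover all but $r-1$ vertices of each $V_j$, have sizes differing by at most one, and satisfy $|S_i\cap V_j|\ge\lfloor(|V_j|+1)/r\rfloor-1$ for all $i,j$.

**Method.** Like Karasev [K], we work with the cohomological index and actions of $p$-tori. He shows that the index of a configuration space can exceed the bound given by its connectivity, by weighing the contributions of proper subgroups of a $p$-torus against the polynomial part of its cohomology.

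Our argument is similar in spirit. Our configuration spaces consist of motions of three distinct particles on $\mathbb Z_3$. Time translation enlarges a permutation group $\mathbb Z_p$ to a $p$-torus of rank two. A small index would give a nonzero polynomial relation, and the proper subgroups force this polynomial to have more linear factors than its degree allows (Lemma 5).

This count is modelled on Borel's fixed point formula. Using three disjoint sets to study a graph colouring follows Babson and Kozlov [BK]. The graded complexes in Section 5 are variants of magnitude complexes [HW].

**Conventions.** Homology and cohomology have coefficients in $\mathbb F=\mathbb F_p$. A space is *$j$-acyclic* if $\tilde H_i=0$ for all $i\le j$; thus $(-1)$-acyclic means nonempty. Posets are identified with their order complexes. Given a colouring of the stable $k$-sets, $\operatorname{col}(A)$ is the set of colours of those contained in $A$.

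## 2. Reduction to $s=3$

Colouring each set by its least element in $[n]=\{1,\dots,n\}$ gives the upper bound in Theorem 1. By Schrijver's theorem and the next lemma, it suffices to prove the lower bound for $s=3$.

**Lemma 4.** Let $s\ge4$. If Theorem 1 holds for $2$ and for $s-2$, then it holds for $s$.

*Proof.* Suppose there is a proper colouring with $t\le n-s(k-1)-1$ colours. Disjoint sets $A,B$ then have disjoint colour sets.

Call $A\subseteq\mathbb Z_n$ *$j$-thin* if any $s$ consecutive residues contain at most $j$ elements of $A$. Identify such an $A$, in cyclic order, with $\mathbb Z_{|A|}$. Its $j$-stable subsets are then $s$-stable in $\mathbb Z_n$. So for $j\in\{2,s-2\}$ and $j$-thin $A$ with $|A|\ge jk$,
$$|\operatorname{col}(A)|\ge |A|-j(k-1).\tag{1}$$

Suppose first that $s\mid 2n$. For even $s$, let $A$ consist of the multiples of $s/2$. For odd $s$, let $A$ consist of the residues congruent to $0$ or $1$ modulo $s$. Then $A$ is $2$-thin of size $2n/s$, and its complement is $(s-2)$-thin. By (1), $t\ge n-s(k-1)$, a contradiction.

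Now suppose $s\nmid2n$, and put $m=\lfloor 2n/s\rfloor\ge2k$. Since $s/\gcd(n,s)\ge3$, the order of $s$ in $\mathbb Z_n$ is at least $3n/s>m+k$. So $0,s,\dots,(m+k)s$ are distinct. Put
$$A=\{0,s,\dots,(m-1)s\},\qquad B=\mathbb Z_n\setminus\big(A\cup(A+s)\big).$$
The number of elements of $A$ in $\{y-s+1,\dots,y\}$ equals the number of integers in $[0,ms)$ congruent to $y$ modulo $n$. This is at most $2$. Likewise $A\cup(A+s)$ has at least two elements in each such window, because $(m+1)s>2n$. So $A$ is $2$-thin and $B$ is $(s-2)$-thin. Also $|B|=n-m-1\ge(s-2)k$, because $n-m>(s-2)n/s$.

By (1), $|\operatorname{col}(A)|+|\operatorname{col}(B)|\ge t$, and the same holds for $A+s$ in place of $A$. Hence $\operatorname{col}(A)$ and $\operatorname{col}(A+s)$ both equal the complement of $\operatorname{col}(B)$. The argument applies to every translate, so $\operatorname{col}(A+is)=\operatorname{col}(A)$ for all $i$.

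But the stable $k$-set $\{(m+1)s,\dots,(m+k)s\}$ lies in both $B$ and $A+(m+1)s$. This is a contradiction. ∎

## 3. A circle action raises the index

Let $C=\langle g\rangle$ have prime order $p$. For a $C$-space $X$, the *index* $h(X)$ is the least $i$ for which the map $H^i(BC)\to H^i_C(X)$ to Borel cohomology is zero, or $\infty$ if there is none. We use three standard facts.

- An equivariant map $X\to X'$ gives $h(X)\le h(X')$.
- If $X$ is $(m-2)$-acyclic, then $h(X)\ge m$.
- A free $C$-complex of dimension $m-1$ has $h\le m$.

**Lemma 5.** Let $p\in\{2,3\}$ and $m\ge2$. Let $G=C\times S^1$ act on an $(m-2)$-acyclic space $X$. Let $\zeta\in S^1$ have order $p$. For $0\le j<p$, let $F_j$ be the fixed set of $(g^j,\zeta)$, and put $h_j=h(F_j)$. Suppose that
$$h_0+2\lceil h_1/2\rceil>m\qquad\text{if }p=2,$$
$$\lfloor h_0/2\rfloor+\lceil h_1/2\rceil+\lceil h_2/2\rceil>\lfloor m/2\rfloor\qquad\text{if }p=3.$$
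Then $h(X)\ge m+1$.

*Proof.* Otherwise $h(X)=m$, and a generator $e$ of $H^m(BC)$ vanishes in $H^m_C(X)$. Write $H^*(BG)=H^*(BC)[z]$ with $\deg z=2$. The Gysin sequence
$$H_G^{m-2}(X)\xrightarrow{\ z\ }H^m_G(X)\longrightarrow H^m_C(X)$$
gives $e=zQ$ in $H^m_G(X)$ for some $Q$. By acyclicity, $H^{m-2}_G(X)=H^{m-2}(BG)$. So $P=e-zQ$ is a nonzero element of $H^m(BG)$ that vanishes on $X$.

Restrict to the $p$-torus $K=C\times\langle\zeta\rangle$. We have $K=C\times K_j$, where $K_j=\langle(g^j,\zeta)\rangle$. The associated projection to $C$ is $(g^\alpha,\zeta^\beta)\mapsto g^{\alpha-j\beta}$. Since $K_j$ acts trivially on $F_j$,
$$H_K^*(F_j)=H_C^*(F_j)\otimes H^*(BK_j).$$
In this decomposition of $K$, therefore,
$$P|_K\in H^{\ge h_j}(BC)\otimes H^*(BK_j).\tag{2}$$
Let $v,y\in H^1(BK)$ be the basis dual to $g,\zeta$.

If $p=2$, then $z$ restricts to $y^2$. So $P|_K=v^\varepsilon R(v,y)^2$ with $\varepsilon\in\{0,1\}$ and $R\ne0$. By (2), it is divisible by $v^{h_0}$ and by $(v+y)^{h_1}$. The multiplicity of $v+y$ is even, so $h_0+2\lceil h_1/2\rceil\le m$. This is a contradiction.

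If $p=3$, choose the sign of $z$ so that it restricts to the Bockstein of $y$, and let $u$ be the Bockstein of $v$. Then $H^*(BK)=\mathbb F[u,z]\otimes\Lambda(v,y)$. We have $P|_K=v^\varepsilon R(u,z)$, where $R$ is a nonzero form of degree $\lfloor m/2\rfloor$.

For $j=0$, (2) shows that $u^{\lfloor h_0/2\rfloor}$ divides $R$. For $j=1,2$, it shows that $(u-jz)^{\lceil h_j/2\rceil}$ divides $R$. To see this when $\varepsilon=1$, write $vR=(v-jy)R+jyR$ and apply (2) to the second summand. The three linear forms are pairwise coprime, so the degree of $R$ is too small. ∎

## 4. The configuration spaces

### States and costs

Let $L=\{a,b,c\}$ be a set of three letters. A *state* is a bijection $\sigma:L\to\mathbb Z_3$. A permutation $\gamma$ of $L$ acts by $\gamma\sigma=\sigma\circ\gamma^{-1}$. For $x\in L$, let $d_x(\sigma,\sigma')\in\{0,1,2\}$ be the residue of $\sigma'(x)-\sigma(x)$. Put
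$$\eta=d_a+d_b,\qquad \omega=(d_a+d_b+d_c)/3.$$
These *costs* satisfy the triangle inequality. The value $\omega(\sigma,\sigma')$ is $0$ if $\sigma'=\sigma$, is $2$ if $\sigma'=\sigma+2$, and is $1$ otherwise.

Let $E$ be the realization of the simplicial set of all nonempty finite sequences of states. It is contractible. Its cells are the sequences $\boldsymbol\sigma=(\sigma_0,\dots,\sigma_m)$ in which consecutive terms differ.

A *twist* is a map of states of the form $\theta\sigma=\gamma\sigma+i$ with $i\in\mathbb Z_3$. For a cost $\kappa$, and a twist $\theta$ preserving it, put
$$\kappa(\boldsymbol\sigma)=\sum_{i=1}^m\kappa(\sigma_{i-1},\sigma_i),\qquad \kappa_\theta(\boldsymbol\sigma)=\kappa(\boldsymbol\sigma)+\kappa(\sigma_m,\theta\sigma_0).$$
Neither quantity increases on passing to a face.

For an integer $D\ge0$, let $U_x$ be the subcomplex $\{d_x\le D\}$. Define
$$Y_D=U_a\cup U_b,\qquad Z_D=U_a\cup U_b\cup U_c,$$
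$$W_D=(Z_D\times\{\pm1\})\cup(Y_D\times[-1,1]).$$
On $Z_D$ we take $p=3$, with $g$ a $3$-cycle of the letters. On $W_D$ we take $p=2$, with $g(\phi,\lambda)=((ab)\phi,-\lambda)$.

### Time translation

Reading barycentric coordinates as lengths of steps identifies the points of $E$ with right-continuous step functions from $[0,1)$ to the states. Each skeleton is compact, so its topology is that of the metric $\operatorname{meas}\{\phi\ne\psi\}$.

Extend $\phi\in E$ to $\mathbb R$ by the rule
$$\phi(\tau+1)=\phi(\tau)+D.$$
Translation in $\tau$ maps each skeleton continuously into the next. It defines an action of the circle $\mathbb R/3\mathbb Z$ on $E$ that commutes with permutations of the letters. When $3\mid D$, it also defines an action of $\mathbb R/\mathbb Z$.

Let $\Delta_x(\phi)$ be the sum of $d_x$ over the jumps of $\phi$ in $(0,1]$. This is invariant under translation. It is also the least integer that is at least $d_x(\phi)$ and congruent to $D$ modulo $3$. Hence $U_x=\{\Delta_x\le D\}$. So the circle acts on $U_x$, $Y_D$, $Z_D$ and $W_D$, trivially on the coordinate $\lambda$.

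Suppose a twist $\theta$ satisfies $\theta^p\sigma=\sigma+D$. Define a continuous map $R_\theta:E\to E$, $\psi\mapsto\phi$, by
$$\phi(\tau)=\psi(p\tau)\ \text{ on }[0,1/p),\qquad \phi(\tau+1/p)=\theta\phi(\tau).$$
It commutes with every permutation of the letters that commutes with $\theta$.

## 5. Acyclicity

Call a subcomplex $U$ *adapted* to a cost if every face of a cell outside $U$ that has the same cost as the cell is also outside $U$.

**Lemma 6.**

(a) Let $E'\subset E$ be spanned by three states $\sigma,\sigma+1,\sigma+2$. If $D\ge3l+1$, then $E'\cap U_a$ is $2l$-acyclic.

(b) If $U\subseteq E$ is adapted to $\eta$ and all cells outside $U$ have $\eta\ge2m-1$, then $U$ is $(m-2)$-acyclic.

(c) If $U\subseteq E$ is adapted to $\omega_\theta$ and all cells outside $U$ have $\omega_\theta\ge m\ge3$, then $U$ is $(m-3)$-acyclic.

*Proof.* Filter the cellular chains by cost. For adapted $U$, each graded piece of $C_*(E,U)$ is a direct summand of the corresponding piece of $C_*(E)$. Since $H_{i+1}(E,U)=\tilde H_i(U)$, it suffices to locate the homology of the latter pieces. The same applies to $E'$ with the cost $d_a$.

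Suppose a group $\Pi$ acts simply transitively on the states in question. Suppose also that the *weight* $|\pi|=\kappa(\sigma,\pi\sigma)$ is independent of $\sigma$ and is positive for $\pi\neq1$. Let $\mathcal A$ be the graded algebra with basis $\Pi$ in which $\pi\cdot\pi'$ is "$\pi$ followed by $\pi'$" if the weights add, and is zero otherwise.

In the graded complex for $\kappa$, the two outer faces vanish and the inner faces multiply adjacent steps in $\mathcal A$. So this complex is a direct sum, indexed by $\sigma_0$, of normalized bar complexes computing $\operatorname{Tor}^{\mathcal A}(\mathbb F,\mathbb F)$.

For (a) and (b) we use Tate's theorem [T]. For a graded complete intersection whose relations have no linear terms, this Tor is an exterior algebra tensored with a divided power algebra. There is one exterior generator in degree $1$ for each variable, and one divided power generator in degree $2$ for each relation, with the corresponding weights.

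(a) Here $\mathcal A=\mathbb F[\rho]/(\rho^3)$ with $|\rho|=1$. So Tor in degrees at most $2l+1$ has weight at most $3l+1$. All cells outside $U_a$ have larger cost.

(b) The map $\xi\sigma=(ab)\sigma-1$ preserves $\eta$ and generates a simply transitive group of order $6$. Starting from $(0,1)$, the values at $(a,b)$ run through
$$(0,2),\ (1,2),\ (1,0),\ (2,0),\ (2,1).$$
So $\xi,\dots,\xi^5$ have weights $1,2,3,4,2$. Writing $\xi'$ for the basis element $\xi^{-1}$, we get
$$\mathcal A=\mathbb F[\xi,\xi']/(\xi\xi',\ \xi^4-\xi'^2).$$
The variables have weights $1,2$ and the relations have weights $3,4$. So $\operatorname{Tor}_i$ has weight at most $2i$, and $H_i(E,U)=0$ for $i<m$.

(c) We show that for $w\ge3$, the graded piece $\omega_\theta=w$ has no cohomology in degrees at most $w-2$.

Take $\kappa=\omega$, and let $\Pi=\operatorname{Sym}(\mathbb Z_3)$ act on the values of states. The set $T$ of elements of weight one consists of $\rho:i\mapsto i+1$ and the three transpositions. Number these $\mu_0,\mu_1,\mu_2$ so that $\mu_i$ followed by $\mu_{i+1}$ is $\rho^2$, the only element of weight two. Then $\mathcal A$ is the quadratic dual of
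$$\mathcal B=\mathbb F\langle T\rangle/(\rho\rho+\mu_0\mu_1+\mu_1\mu_2+\mu_2\mu_0).$$
Choose $\mu_0\mu_1$ as the leading word of the relation. It has no self-overlap, so the words avoiding it, called *normal*, form a PBW basis of $\mathcal B$. Quadratic algebras with a PBW basis are Koszul, and so are their duals [P]. Thus the bar complex of $\mathcal A$ in weight $i$ has cohomology only in degree $i$, where it is $\mathcal B_i$. A word represents the indicator cochain of that sequence of steps.

Filter the piece $\omega_\theta=w$ further by $\omega$, which takes the values $w-2$, $w-1$, $w$ on it. In total degree $i$, the first page of the cohomology spectral sequence is
$$\bigoplus_{\omega(\sigma',\theta\sigma)=w-i}\mathcal B_i(\sigma,\sigma').$$
Here $\mathcal B_i(\sigma,\sigma')$ is spanned by the words leading from $\sigma$ to $\sigma'$. This page vanishes for $i<w-2$. Its differential comes from the two outer faces. It remains to show that this differential is injective for $i=w-2$.

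In that degree $\sigma'=\theta\sigma+1$, so an element is a family $z_\sigma\in\mathcal B_{w-2}(\sigma,\theta\sigma+1)$. Fix $\sigma$. The states $\sigma''$ with $\omega(\sigma'',\theta\sigma)=1$ are the four states other than $\theta\sigma$ and $\theta\sigma+1$. Each can be written uniquely as
$$\sigma''=\theta(\pi\sigma)+1=\pi'(\theta\sigma+1),\qquad \pi,\pi'\in T,$$
and $\pi\mapsto\pi'$ is a bijection of $T$. The $(\sigma,\sigma'')$ component of the differential is
$$\pi\, z_{\pi\sigma}\pm z_\sigma\,\pi'.$$

Suppose all components vanish, and expand each $z_\sigma$ in normal words. At least two choices of $\pi$ satisfy both $\pi\ne\mu_0$ and $\pi'\ne\mu_1$. For such a choice, both products above are already combinations of normal words. Since $w-2\ge1$, every word occurring in $z_\sigma$ must then begin with $\pi$. This holds for two different $\pi$, so $z_\sigma=0$. ∎

**Corollary 7.** The spaces $Z_D$ and $W_D$ are $D$-acyclic.

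*Proof.* For $\theta\sigma=\sigma+D$ we have $3\omega_\theta=\Delta_a+\Delta_b+\Delta_c$. No $\Delta_x$ increases on passing to a face, so $Z_D$ is adapted to $\omega_\theta$. Outside $Z_D$, every $\Delta_x$ is at least $D+3$. Apply Lemma 6(c) with $m=D+3$.

Similarly, $Y_D$ is adapted to $\eta$, and $\eta\ge2D+2$ outside it. By Lemma 6(b), it is $(D-1)$-acyclic. Mayer–Vietoris gives the claim for $W_D$. ∎

## 6. The index bounds

Corollary 7 gives index at least $D+2$. We need one more.

**Proposition 8.**

(a) If $3\nmid D$ and $D\ne2$, then $h(Z_D)\ge D+3$. For $D=2$, we have $h(U_a\cap U_b\cap U_c)\ge3$ with $p=3$.

(b) If $D$ is an odd multiple of $3$, then $h(Z_D)\ge D+3$.

(c) If $D\ge2$ is even, then $h(W_D)\ge D+3$.

*Proof.* For $Z_D$ and $W_D$ we apply Lemma 5 with $m=D+2$.

(a) Use the circle $\mathbb R/3\mathbb Z$. Let $\zeta$ be translation by $1$, which acts by $\phi\mapsto\phi+D$. For $j=1,2$, the states satisfying $g^j\sigma+D=\sigma$ form a triple $\sigma,\sigma+1,\sigma+2$. The corresponding complex $E'\cap U_a$ is $C$-invariant and lies in $F_j$.

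Put $l=\lfloor D/3\rfloor$. Lemma 6(a) gives $h_1,h_2\ge2l+2$. So it suffices that $2l+2>\lfloor(D+2)/2\rfloor$. This holds for $D=1$, and it holds for $l\ge1$ because $D\le3l+2$.

For $D=2$, the complex $U_a\cap U_b\cap U_c$ contains the $1$-skeleton of $E$, so it is connected. Its fixed sets $F_1,F_2$ are nonempty. Apply Lemma 5 with $m=2$.

(b) Write $D=3l$ and induct on the odd number $l$. Use the circle $\mathbb R/\mathbb Z$, with $\zeta$ translation by $1/3$. For $\theta=g^{-j}$, the image of $R_\theta$ is fixed by $(g^j,\zeta)$.

For $j=0$, put $D'=3\lfloor l/3\rfloor$. If $d_x(\psi)\le D'$, then $\Delta_x(R_\theta\psi)\le3D'\le D$. So $Z_{D'}$ maps equivariantly to $F_0$.

- If $l\not\equiv2\pmod3$, Corollary 7 gives $h_0\ge D'+2\ge l+1$.
- Otherwise $D'=l-2$ is a smaller odd multiple of $3$, and induction gives $h_0\ge l+1$.

For $j=1,2$, we have $\Delta_x(R_\theta\psi)=3\omega_\theta(\psi)$ for every letter $x$. So the subcomplex $\{\omega_\theta\le l\}$ maps equivariantly to $F_j$. For $l\ge3$ it is $(l-2)$-acyclic by Lemma 6(c). For $l=1$ it is nonempty, since some state satisfies $\theta\sigma=\sigma+1$. Hence $h_1,h_2\ge l$.

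The left side of the inequality in Lemma 5 is therefore at least $3(l+1)/2$. The right side is $(3l+1)/2$.

(c) Write $D=2D'$ and induct on $D$. Use the circle $\mathbb R/3\mathbb Z$, with $\zeta$ translation by $3/2$. Let $\theta\sigma=(ab)^j\sigma+D'$. Then $\theta^2\sigma=\sigma+D$ and $\theta^3=(ab)^j$. So the image of $R_\theta$ is fixed by $((ab)^j,\zeta)$.

For $j=0$, the bound $d_x(\psi)\le D'$ implies $\Delta_x(R_\theta\psi)\le D$. So $R_\theta\times\mathrm{id}$ maps $W_{D'}$ equivariantly to $F_0$. Thus $h_0\ge D'+2$. If $D'$ is even, induction gives $h_0\ge D'+3$.

For $j=1$, we have $\Delta_a(R_\theta\psi)=\Delta_b(R_\theta\psi)=\eta_\theta(\psi)$. In particular, $\eta_\theta\equiv D\pmod 3$. The map $\psi\mapsto(R_\theta\psi,0)$ sends $U=\{\eta_\theta\le D\}$ equivariantly to $F_1$.

A face with the same value of $\eta$ as its cell has the same first and last states, so $U$ is adapted to $\eta$. Outside $U$ we have $\eta_\theta\ge D+3$. One step costs at most $4$, so $\eta\ge2D'-1$ there. Lemma 6(b) gives $h_1\ge D'$.

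If $D'$ is odd, then $h_0+2\lceil h_1/2\rceil\ge(D'+2)+(D'+1)$. If $D'$ is even, the sum is at least $(D'+3)+D'$. Both bounds exceed $D+2$. ∎

## 7. From colourings to equivariant maps

Let $n=3k+D$. Let $\mathcal P$ be the poset of triples $(A_x)_{x\in L}$ of pairwise disjoint subsets of $[n]$, ordered by componentwise inclusion.

**Lemma 9.** There is a $\operatorname{Sym}(L)$-equivariant map $E\to\mathcal P$ that sends each $U_x$ into the subposet where $A_x$ contains a $3$-stable $k$-set.

*Proof.* A *track* is a set $T\subset\mathbb Z$, unbounded in both directions, whose gaps are at least $3$ and whose *excess* $\sum(\text{gap}-3)$ is finite. Its *initial class* is the common residue modulo $3$ of its sufficiently negative elements. Let $\mathcal U(i,d)$ be the family of subsets of $[n]$ that contain $T\cap[n]$ for some track $T$ of initial class $i$ and excess at most $d$. Put $I_i=i+3\mathbb Z$. We need three properties.

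(i) *If $d\le D$, every member of $\mathcal U(i,d)$ contains a $3$-stable $k$-set.* Take consecutive elements $y_0\le0<y_1<\dots<y_k$ of the track. Then $y_k\le3k+D=n$ and $y_k-y_1\le3(k-1)+D=n-3$.

(ii) *For $e\ge0$, we have $\mathcal U(i+e,d)\subseteq\mathcal U(i,d+e)$.* Shift the nonpositive part of the track to the left by $e$.

(iii) *If $A\in\mathcal U(i,d)$ and $0\le j\le n$, then*
$$A^{(j)}:=(I_i\cap[1,j])\cup(A\cap[j+1,n])\in\mathcal U(i,d).$$
Let $y$ be the last element of the track with $y\le j$, and let $e$ be the excess of the gaps to its left. Then $y-e\in I_i$. Replace the part of the track up to $y$ by $I_i\cap(-\infty,y]$. This removes excess $e$ and lengthens the next gap by at most $e$.

For a cell $\boldsymbol\sigma$, define
$$\mathcal P(\boldsymbol\sigma)=\{(A_x)\in\mathcal P:\ A_x\in\mathcal U(\sigma_0(x),d_x(\boldsymbol\sigma))\text{ for all }x\}.$$
It contains the triple $(I_{\sigma_0(x)}\cap[n])_x$. By (ii) and the triangle inequality, $\mathcal P(\boldsymbol\sigma')\subseteq\mathcal P(\boldsymbol\sigma)$ for every face $\boldsymbol\sigma'$ of $\boldsymbol\sigma$.

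Applying (iii) to each letter gives order-preserving self-maps $\Phi_j$ of $\mathcal P(\boldsymbol\sigma)$. Here $\Phi_0$ is the identity and $\Phi_n$ is constant. For each letter, $A_x^{(j-1)}\cap A_x^{(j)}$ is one of these two sets. So the componentwise intersection of $\Phi_{j-1}$ and $\Phi_j$ is an order-preserving self-map lying below both. Comparable poset maps are homotopic, so $\mathcal P(\boldsymbol\sigma)$ is contractible.

The group $\operatorname{Sym}(L)$ permutes the cells of $E$ freely. By induction over skeleta, there is an equivariant map sending each cell $\boldsymbol\sigma$ into $\mathcal P(\boldsymbol\sigma)$. Property (i) completes the proof. ∎

Fix a colouring of the $3$-stable $k$-sets with $t$ colours. Send a triple to the indicator vector of $\operatorname{col}(A_x)$, extend affinely, and compose with the map of Lemma 9. This gives maps $f_x:E\to\mathbb R^t_{\ge0}$ with three properties:

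- $f_{\gamma x}(\gamma\phi)=f_x(\phi)$.
- $f_x$ does not vanish on $U_x$.
- For each $\phi$, there are pairwise disjoint sets $A_a,A_b,A_c$ with $\operatorname{supp}f_x(\phi)\subseteq\operatorname{col}(A_x)$.

For the last property, take the largest triple in the chain carrying the image of $\phi$.

**Proof of Theorem 1.** By Section 2, it suffices to show that a proper colouring of $KG^2(3k+D,k)_3$ has $t\ge D+3$. For such a colouring, $f_a,f_b,f_c$ have pairwise disjoint supports at every point.

If $D=0$, the graph is a triangle.

If $D$ is odd, normalize $(f_a,f_b,f_c)$ to have total sum $1$. This gives a $\mathbb Z_3$-map from $Z_D$ to the $t$-fold join $L*\dots*L$, a free complex of dimension $t-1$. Proposition 8(a,b) gives $t\ge D+3$.

If $D\ge2$ is even, consider
$$(\phi,\lambda)\longmapsto f_a(\phi)-f_b(\phi)+\lambda f_c(\phi).$$
This is an antipodal map $W_D\to\mathbb R^t\setminus\{0\}$. Proposition 8(c) gives $t\ge D+3$. ∎

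**Proof of Theorem 2(b).** Here $N=\lceil(D+3)/2\rceil$, and the upper bound follows from [AFL]. In a proper colouring of the hypergraph, no colour lies in all three supports. Let $V$ be $\mathbb R^L$ modulo the constants. Then $(f_a,f_b,f_c)$ defines a $\mathbb Z_3$-map $Z_D\to V^t\setminus\{0\}$, so $h(Z_D)\le2t$. Proposition 8(a,b) settles every case with $6\nmid D$ and $D\ne2$.

For $D=2$, normalize each $f_x$ on $U_a\cap U_b\cap U_c$ to have sum $1$. The resulting map avoids zero and lands in an invariant subspace of $V^t$ of dimension $2(t-1)$. So $2(t-1)\ge3$, and $t\ge3=N$.

For $D=0$, the hypergraph has an edge, so $t\ge2=N$. ∎

## 8. Separated sets on a path

On a path, acyclicity alone suffices, for any number of sets. Let $\alpha(A)$ be the largest size of an $r$-separated subset of $A\subseteq[n]$. The decomposition in the next proof extends one used for two sets in [DO].

**Lemma 10.** Let $r$ be prime, and let $\mathcal F_1,\dots,\mathcal F_m$ be upward closed families of subsets of $[n]$. There are pairwise disjoint $A_1,\dots,A_r\subseteq[n]$ with
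$$\sum_x\alpha(A_x)\ge n-(r-1)m$$
such that each $\mathcal F_j$ contains all of them or none of them.

*Proof.* Put $D=(r-1)m$. Let $Q$ be the poset of disjoint tuples satisfying the inequality; it is upward closed. Encode a tuple as a word in $\{0,1,\dots,r\}^n$.

Read a word from left to right. *Accept* a nonzero letter unless the same letter was accepted in one of the preceding $r-1$ positions. Greedy selection is optimal on a path, so exactly $\sum_x\alpha(A_x)$ positions are accepted.

For a prefix $v$, let $\delta(v)$ count its unaccepted positions, and let $Q_v$ consist of the words in $Q$ that begin with $v$. We claim that $Q_v$ is $(D-\delta(v)-1)$-acyclic, and argue by downward induction on the length of $v$. For a full word, either $Q_v$ is a point or the claim is vacuous.

For a shorter prefix, the order complex of $Q_v$ is the union of those of $Q_{v0}\cup Q_{vx}$, $1\le x\le r$. Any two of these pieces meet in $Q_{v0}$.

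- If $x$ would not be accepted after $v$, its piece is a cylinder over $Q_{v0}$ and retracts onto it.
- If $x$ would be accepted, its piece retracts onto $Q_{vx}$, which is $(D-\delta(v)-1)$-acyclic.

At least one letter would be accepted, and $Q_{v0}$ is $(D-\delta(v)-2)$-acyclic. Mayer–Vietoris proves the claim. Hence $h(Q)\ge D+1$ for the cyclic action on the letters.

Send a tuple to the indicator vectors of the sets $\{x:A_x\in\mathcal F_j\}$, viewed in $(\mathbb R^r/\text{constants})^m$, and extend affinely. For each $j$, these sets are nested along any chain. So if the lemma failed, the map would have no zero. The target has dimension $D$, which would give $h(Q)\le D$. ∎

**Proof of Theorem 2(a).** We first prove the following statement. If $n=rk+(r-1)(t-1)$, then every $t$-colouring of the $r$-separated $k$-subsets of $[n]$ has $r$ pairwise disjoint sets of one colour.

For prime $r$, let $\mathcal F_j$ consist of the sets containing an $r$-separated $k$-set of colour $j$. Lemma 10 gives a tuple with $\sum\alpha(A_x)\ge r(k-1)+1$. So some $A_x$ lies in some $\mathcal F_j$, and then all of them do.

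For $r=r_1r_2$, use the reduction of [ADŁ]. Put $k'=r_2k+(r_2-1)(t-1)$. By the statement for $r_2$, each $r_1$-separated $k'$-set contains $r_2$ disjoint $r$-separated $k$-sets of one colour. Give it that colour. Now apply the statement for $r_1$, noting that $n=r_1k'+(r_1-1)(t-1)$.

Finally, $r$-separated subsets of $[n-r+1]$ are $r$-stable in $\mathbb Z_n$. So $\chi(KG^r(n,k)_r)>t$ whenever $n\ge rk+(r-1)t$, the case $t=0$ being trivial. Take $t=\lfloor(n-rk)/(r-1)\rfloor=N-2$. The upper bound follows from [AFL]. ∎

**Proof of Theorem 3.** The statement is trivial for $r=1$. If it holds for $r_1$ and $r_2$, it holds for $r_1r_2$ [AM, Proposition 1]. So assume $r$ is prime.

Put $k_j=\lfloor(|V_j|+1)/r\rfloor-1$, and choose $V_j'\subseteq V_j$ of size $rk_j+r-1$. Append fewer than $r$ vertices to one end of the path so that the set $V_0$ of vertices outside all the $V_j'$ has size $rk_0$ for an integer $k_0$. Put $K=k_0+\dots+k_m$. The new path has $rK+(r-1)m$ vertices.

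Apply Lemma 10 to the $m+1$ families
$$\mathcal F_0=\{A:\alpha(A)\ge K\},\qquad \mathcal F_j=\{A:|A\cap V_j'|>k_j\}\quad(1\le j\le m).$$
We get $\sum\alpha(A_x)>r(K-1)$. So some $A_x$ lies in $\mathcal F_0$, and hence all do. For $j\ge1$ they cannot all lie in $\mathcal F_j$, so none does.

Choose $r$-separated sets $S_x\subseteq A_x$ of size $K$. Each has at most $k_j$ elements in $V_j'$, and hence at least $k_0$ in $V_0$. Since $|V_0|=rk_0$, equality holds throughout. So the $S_x$ cover $V_0$ and all but $r-1$ vertices of each $V_j'$.

Each $S_x$ contains at most one appended vertex. Deleting these vertices gives the required sets. ∎
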